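# Squashed entanglement of states with finite mutual information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the squashed entanglement is continuous along every convergent sequence of bipartite quantum states along which the mutual information is finite and continuous. No assumption is made on dimension, energy or entropy. More precisely, on the states with finite mutual information, both the squashed entanglement and the amount by which it falls short of half the mutual information are lower semicontinuous. We also prove Shirokov's conjecture that the two infinite-dimensional definitions of squashed entanglement agree, for a class of states that we call *tame*, and for all maximally correlated states. Every state with finite mutual information is tame. The conjecture for arbitrary states remains open. Our method is the iteration principle of Escardó and Simpson: we express a tame state as an iterated midpoint of states with finite marginal entropy, at an arbitrarily small cost in entanglement.

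## 1 Introduction

We study the squashed entanglement [CW04] of states whose marginal entropies may be infinite. In finite dimensions, the squashed entanglement of a state $\omega$ of a system $AB$ is
$$E(\omega)=\tfrac12\inf I(A:B|R),\tag{1}$$
where the infimum of the conditional mutual information ranges over all extensions $\omega_{ABR}$ of $\omega$.

In infinite dimensions there are two ways to proceed, both examined by Shirokov [Sh16]. One can keep formula (1), allowing $R$ to be infinite-dimensional. Alternatively, one can compress $\omega$ to finite-dimensional subspaces of $A$ and $B$, and take the supremum $\widehat E(\omega)$ of the values so obtained. We always have
$$\widehat E\le E\le\tfrac12 I,$$
where $I$ is the mutual information of $A$ and $B$. That work leaves the following two statements undecided.

> **(Coincidence)** $E(\omega)=\widehat E(\omega)$ for every state $\omega$.
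>
> **(Continuity)** If $\omega_n\to\omega$ and $I(\omega_n)\to I(\omega)<\infty$, then $E(\omega_n)\to E(\omega)$.

Coincidence is conjectured in [Sh16], where it is shown to be equivalent to the lower semicontinuity of $E$. It is proved there when one of $\omega_A$, $\omega_B$, $\omega$ has finite entropy. For separable states it follows from a recent theorem of Ma, Shirokov and Zhang [MSZ26] on the entanglement of formation.

The passage from continuity of $I$ to continuity of $E$ is studied in [Sh16, §5]. The unconditional statement above goes beyond the known cases of coincidence. Indeed, applied to the compressions of a state, it yields coincidence whenever $I(\omega)<\infty$. Such a state can have all three entropies infinite. This happens, for example, if $c^{-1}\sigma\le\omega\le c\sigma$, where $\sigma$ is a product of two states with infinite entropy.

We prove continuity in full (Corollary 5.2). We prove coincidence for all states with finite mutual information, and for two natural families in which the mutual information may be infinite (Theorem 4.1 and Corollary 4.4). We do not prove it for all states.

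Our approach comes from the characterisation of the real interval by Escardó and Simpson [ES25]. They consider a midpoint operation $m$ together with its infinite iterate
$$M(x_0,x_1,x_2,\dots)=m(x_0,m(x_1,m(x_2,\dots))),$$
subject to the following law.

> **(Canonicity)** If $y_n=m(x_n,y_{n+1})$ for all $n$, then $y_0=M(x_0,x_1,\dots)$.

They recover arbitrary countable convex combinations by writing a weight function as the midpoint of a finite one and a remainder, and then treating the remainder in the same way.

We do this with states. Given $\widehat E(\omega)<t$, we look for a decomposition $\omega=m(\rho,\omega')$ in which $\rho$ has finite marginal entropy and both $\widehat E(\rho)$ and $\widehat E(\omega')$ are still below $t$. If this step can be repeated, canonicity reconstructs $\omega$ exactly from states for which coincidence is known.

The difficulty lies in the single step. A local energy measurement separates off a part with finite entropy, but it disturbs the state, and a small disturbance can change $E$ by a large amount [CW05]. A measurement of a purifying system leaves the state intact, but it may create entanglement. We show that, for tame states, a measurement of the second kind imitates one of the first kind, with an error whose mean energy tends to zero. This is possible even when the mean energy of the state is infinite.

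**Organisation.** (2) Squashed entanglement, iterated midpoints and tame states. (3) Consequences of the entropy inequalities. (4) Squashed entanglement of tame states. (5) States with finite mutual information. (6) Discussion, questions and open problems.

## 2 Squashed entanglement

We recall the known properties of $E$ and $\widehat E$ in Section 2.1, formulate the iteration principle in Section 2.2, and define tame states in Section 2.3.

### 2.1 Preliminaries

Hilbert spaces are separable, logarithms are natural, and states converge in trace norm. We write $S$ for the von Neumann entropy and $D$ for the relative entropy, so that $I(\omega)=D(\omega\|\omega_A\otimes\omega_B)$. A function $F$ on states is extended to positive trace-class operators by $F(\lambda\omega)=\lambda F(\omega)$ and $F(0)=0$.

Likewise, for a finite family of nonnegative numbers, we put
$$h((p_j)_j)=\sum_j p_j\log\frac{\sum_ip_i}{p_j}.$$
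This function is continuous and superadditive, and obeys the chain rule of Shannon entropy. Since $\log(1+z)\le\sqrt z$,
$$h(p,p')\le2\sqrt{pp'}.\tag{2}$$
For finitely many positive operators, we have the standard inequalities
$$\sum_jS(\rho_j)\le S\Big(\sum_j\rho_j\Big)\le\sum_jS(\rho_j)+h((\operatorname{Tr}\rho_j)_j).\tag{3}$$

The functions $S$, $D$ and $I$ are lower semicontinuous, and $I(\rho)\le2S(\rho_A)$. Moreover,
$$I(\rho)+I(\sigma)\le I(\rho+\sigma)+h(\operatorname{Tr}\rho,\operatorname{Tr}\sigma).\tag{4}$$
In finite dimensions this follows from (3). The general case follows because $I$ is the limit of its values on local compressions.

Following [Sh16], the conditional mutual information in (1) is the supremum of $I(A:BR)-I(A:R)$ over compressions by finite-rank projections on $A$. Also,
$$\widehat E(\rho)=\sup_{P,Q}E\big((P\otimes Q)\rho(P\otimes Q)\big),$$
where $P$ and $Q$ are finite-rank projections on $A$ and $B$. We use the following results.

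**Proposition 2.1** (Shirokov [Sh16, §§3–4]).

1. *If $A$ and $B$ are finite-dimensional, it suffices in (1) to consider finite-dimensional $R$.*
2. *The function $\widehat E$ is convex and lower semicontinuous. The supremum defining it is the limit along any sequences $P_n,Q_n$ converging strongly to the identities.*
3. *We have $\widehat E\le E\le\frac12I$, and $\widehat E(\rho)=E(\rho)$ whenever $S(\rho_A)<\infty$.*

We often work with vectors $u\in A\otimes B\otimes C$. We write $[u]=\operatorname{Tr}_C|u\rangle\langle u|$, and abbreviate $\widehat E([u])$ to $\widehat E(u)$ and $S([u]_A)$ to $S_A(u)$. If $P$ is a projection on $A$, or on $B\otimes C$, then
$$S_A(Pu)+S_A((1-P)u)\le S_A(u).\tag{5}$$
This is the first inequality of (3), applied on the side on which $P$ does not act. The marginals of a vector on the two sides have the same entropy.

### 2.2 Iterated midpoints of states

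The set of states carries the operations
$$m(\rho,\sigma)=\tfrac12(\rho+\sigma),\qquad M(\rho_0,\rho_1,\dots)=\sum_n2^{-(n+1)}\rho_n.$$
Canonicity holds because the set is bounded: after $n$ unfoldings, the remainder has trace norm $2^{-n}$.

**Proposition 2.2** (Iteration). *Let $Y$ be a set of states and $t$ a real number. Suppose that every $\sigma\in Y$ has the form $m(\rho,\sigma')$, where $\rho$ is a state with $E(\rho)<t$ and $\sigma'\in Y$. Then $E\le t$ on $Y$.*

*Proof.* Given $\sigma_0\in Y$, choose successively $\sigma_n=m(\rho_n,\sigma_{n+1})$ as in the hypothesis. By canonicity, $\sigma_0=M(\rho_0,\rho_1,\dots)$. Choose extensions $\tilde\rho_n$ of $\rho_n$, on a common system $R$, with $I(A:B|R)<2t$. Then
$$\sum_n2^{-(n+1)}\tilde\rho_n\otimes|n\rangle\langle n|_K$$
extends $\sigma_0$. As $K$ is classical, after any finite-rank compression on $A$ the quantity $I(A:BRK)-I(A:RK)$ is the sum of the corresponding quantities for the summands. Hence $I(A:B|RK)\le2t$. ∎

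### 2.3 Tame states

**Definition 2.3.** A *local Hamiltonian* is an operator $H=H_A\otimes1+1\otimes H_B$, where $H_A$ and $H_B$ are nonnegative self-adjoint operators with orthonormal eigenbases, and $\operatorname{Tr}e^{-\beta H_A}<\infty$ for some $\beta>0$.

A state $\omega$ is *$H$-tame* if there are countably many positive operators $\omega_k$ and numbers $x_k\ge0$ such that
$$\omega=\sum_k\omega_k,\qquad\sum_k\operatorname{Tr}\omega_k\big(\sqrt H-\sqrt{x_k}\big)^2<\infty.\tag{6}$$
It is *tame* if it is $H$-tame for some local Hamiltonian $H$.

Thus a tame state is a mixture in which the variance of $\sqrt H$ is finite on average. The mean of $H$ is unrestricted. Examples are given in Section 4.3.

We call $H$ *normalised* if the eigenvalues of $H_A$ and $H_B$ are positive integers and $\operatorname{Tr}e^{-H_A}\le1$. This can always be arranged without changing the $\omega_k$. Replace $H_A$ by $\lceil\beta H_A\rceil+c$ for a large integer $c$, replace $H_B$ by $\lceil\beta H_B\rceil+1$, and replace $x_k$ by $\beta x_k$. The new $\sqrt H$ differs from the old $\sqrt{\beta H}$ by a bounded operator, so (6) is preserved.

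For normalised $H$ we have
$$\|v\|^2\le\|H^{1/2}v\|^2,\qquad S_A(v)\le\|H^{1/2}v\|^2,\tag{7}$$
the second by the Gibbs variational inequality.

## 3 Consequences of the entropy inequalities

In this section we establish three properties of $\widehat E$ that do not depend on tameness. Each comes from a finite-dimensional estimate whose constants are independent of dimension.

Let $A,B,C,R$ be finite-dimensional, and let $\Lambda$ be a channel from $C$ to $R$. For a positive operator $\rho$ on $A\otimes B\otimes C$, put
$$J(\rho)=\tfrac12I(A:B|R)_{(\mathrm{id}\otimes\Lambda)(\rho)},$$
and write $J(u)$ for $J(|u\rangle\langle u|)$. Every extension of $[u]$ is obtained from $u$ by a channel on $C$. Hence $E([u])$ is the infimum of $J(u)$ over $R$ and $\Lambda$.

**Lemma 3.1.**

1. $0\le J(\rho)\le S(\rho_A)$.
2. $\big|J(\sum_j\rho_j)-\sum_jJ(\rho_j)\big|\le\frac12h((\operatorname{Tr}\rho_j)_j)$.
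3. *If $(P_j)$ is a projective measurement on $A$ or on $B$, then*
$$\Big|J(u)-\sum_jJ(P_ju)\Big|\le\tfrac32h\big((\|P_ju\|^2)_j\big).$$

*Proof.* Statement 1 is the standard bound $0\le I(A:B|R)\le2S(A)$.

For statement 2, write $I(A:B|R)=S(A|R)-S(A|BR)$. For either conditional entropy, its value on the sum minus the sum of its values is nonnegative, by concavity. By (3), it is at most $h((\operatorname{Tr}\rho_j)_j)$.

For statement 3, we may assume by symmetry that the measurement is on $A$. Apply the isometry $\sum_jP_j\otimes|j\rangle$ from $A$ to $AZ$. In the resulting operator,
$$2J(u)=I(AZ:B|R)=I(A:B|R)+I(Z:B|AR).$$
The first summand is $2J(\sum_jP_j|u\rangle\langle u|P_j)$. The second lies between $0$ and $2S(Z)=2h((\|P_ju\|^2)_j)$. Now apply statement 2. ∎

The first property says that an error vector is harmless if both its norm and its entropy are small. The proof uses the mixing device of Alicki and Fannes [AF04].

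**Proposition 3.2** (Perturbation). *Let $u,u'$ be vectors of norm at most $1$, and let $0<\delta\le1$. If $\|u'-u\|^2\le\delta^2$ and $S_A(u'-u)\le\delta^2$, then*
$$\widehat E(u')\le(1+\delta)\widehat E(u)+6\sqrt\delta.$$

*Proof.* By (5), local compressions preserve the hypotheses. By Proposition 2.1(2), we may therefore assume that $A$ and $B$ are finite-dimensional. Two vectors then involve only a finite-dimensional subspace of $C$.

Put $v=u'-u$ and $w=\delta^{1/2}u-\delta^{-1/2}v$. Then $\|w\|\le2\sqrt\delta$ and
$$|u'\rangle\langle u'|+|w\rangle\langle w|=(1+\delta)|u\rangle\langle u|+(1+\delta^{-1})|v\rangle\langle v|.$$
Apply Lemma 3.1(2) to both sides, and use (2) and $J(w)\ge0$. This gives
$$J(u')\le(1+\delta)J(u)+(1+\delta^{-1})J(v)+\|w\|+(1+\delta)\delta^{-1/2}\|v\|.$$
Since $J(v)\le\delta^2$, each of the last three terms is at most $2\sqrt\delta$. Take the infimum over $R$ and $\Lambda$. ∎

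The second property concerns a gradual cutoff in energy. For $T\ge1$ and $y\ge0$, define
$$\theta_T(y)=\frac\pi2\min\Big(1,\max\big(0,\sqrt{y/T}-1\big)\Big),\qquad q_T=\cos\theta_T,\qquad r_T=\sin\theta_T.$$
Then $q_T^2+r_T^2=1$, with $q_T=1$ on $[0,T]$ and $q_T=0$ on $[4T,\infty)$.

**Proposition 3.3** (Filtering). *Let $H$ be a normalised local Hamiltonian, and let $\psi$ be a unit vector with $\widehat E(\psi)<\infty$. Then, along some sequence of values $T\to\infty$,*
$$\widehat E(q_T(H)\psi)\to\widehat E(\psi),\qquad\widehat E(r_T(H)\psi)\to0.$$

*Proof.* Fix $T$ and consider the following measurement. First, each party determines whether its own energy lies in $[0,T/2]$, in $(T/2,4T]$, or in $(4T,\infty)$. There are then three cases.

- If both energies lie in the first interval, the parties stop. Here $\theta_T(H)=0$.
- If either lies in the last interval, they stop. Here $\theta_T(H)=\pi/2$.
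- Otherwise, both measure their energies exactly. Here the total energy lies in $(T/2,8T]$, and there are at most $16T^2$ outcomes.

Let $(\Pi_j)$ be the finite family of projections corresponding to the final outcomes. On the range of $\Pi_j$, the operator $\theta_T(H)$ is a scalar $\theta_j$. Put $p_j=\|\Pi_j\psi\|^2$. We claim that
$$\widehat E(q_T(H)\psi)+\widehat E(r_T(H)\psi)\le\widehat E(\psi)+3h(p).\tag{8}$$

It suffices to prove this in finite dimensions, because we can compress by local projections commuting with $H_A$ and $H_B$ and pass to the limit. Applying Lemma 3.1(3) at each stage of the measurement, and using the chain rule for $h$, we obtain for every $u$
$$\Big|J(u)-\sum_jJ(\Pi_ju)\Big|\le\tfrac32h\big((\|\Pi_ju\|^2)_j\big).$$
We use this for $q_T(H)\psi$, for $r_T(H)\psi$ and for $\psi$. By homogeneity of $J$ and superadditivity of $h$,
$$\begin{aligned}
J(q_T(H)\psi)+J(r_T(H)\psi)
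&\le\sum_jJ(\Pi_j\psi)+\tfrac32h\big((p_j\cos^2\theta_j)_j\big)+\tfrac32h\big((p_j\sin^2\theta_j)_j\big)\\
&\le J(\psi)+3h(p).
\end{aligned}$$
Taking the infimum over $R$ and $\Lambda$ proves (8).

Next we make $h(p)$ small. Let $w(T)$ be the probability, in $\psi$, that $H$ lies in $(T/2,8T]$. Let $h_1(T)$ be the entropy of the nine outcomes of the first stage. Then
$$h(p)\le h_1(T)+w(T)\log(16T^2).$$
We have $h_1(T)\to0$, since the probability of the first case tends to $1$. Every number belongs to at most two of the intervals $(4^k/2,\,8\cdot4^k]$, so $\sum_kw(4^k)\le2$. As the harmonic series diverges, $\liminf_k k\,w(4^k)=0$. Thus $h(p)\to0$ along a sequence of values $T=4^k$.

Finally, $q_T(H)\psi\to\psi$, so lower semicontinuity gives $\liminf\widehat E(q_T(H)\psi)\ge\widehat E(\psi)$. Together with (8), this proves both limits. ∎

The third property is needed only in Section 5.

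**Proposition 3.4.** *The function $S_A-\widehat E$ is lower semicontinuous on the set of vectors of norm at most $1$ with $S_A<\infty$. The same holds with $B$ in place of $A$.*

*Proof.* Let $P$ be a finite-rank projection on $A$, and put $h_P(u)=h(\|Pu\|^2,\|(1-P)u\|^2)$. Then
$$\widehat E(Pu)\le\widehat E(u)\le\widehat E(Pu)+S_A((1-P)u)+\tfrac32h_P(u).$$
To see this, compute $\widehat E$ using compressions with $P_n\ge P$. The first inequality is then immediate from the definition, and the second follows from Lemma 3.1(1,3) and (5). Using (5) again,
$$S_A(u)-\widehat E(u)\ge S_A(Pu)-\widehat E(Pu)-\tfrac32h_P(u).\tag{9}$$

Now let $u_n\to u$. Since $P$ has finite rank, $S_A(Pu_n)\to S_A(Pu)$ and $S_A(Pu_n-Pu)\to0$. Proposition 3.2 therefore gives $\limsup\widehat E(Pu_n)\le\widehat E(Pu)\le\widehat E(u)$. Applying (9) to $u_n$, we obtain
$$\liminf_n\big(S_A(u_n)-\widehat E(u_n)\big)\ge S_A(Pu)-\widehat E(u)-\tfrac32h_P(u).$$
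As $P$ increases to the identity, $h_P(u)\to0$ and $\liminf S_A(Pu)\ge S_A(u)$. The statement for $B$ follows by symmetry. ∎

## 4 Squashed entanglement of tame states

**Theorem 4.1.** *If $\omega$ is tame, then $E(\omega)=\widehat E(\omega)$. Consequently, $\liminf E(\omega_n)\ge E(\omega)$ for every sequence of states $\omega_n\to\omega$, tame or not.*

The proof rests on the following proposition, whose own proof is postponed to Section 4.2.

**Proposition 4.2** (Splitting). *Let $\omega$ be a state satisfying (6) for a normalised $H$, and suppose that $\widehat E(\omega)<\infty$. Put*
$$\alpha_T=\sum_kq_T(x_k)^2\omega_k,\qquad\beta_T=\sum_kr_T(x_k)^2\omega_k.$$
*Then $\omega=\alpha_T+\beta_T$, the entropy $S((\alpha_T)_A)$ is finite, and $\operatorname{Tr}\beta_T\to0$. Moreover, along some sequence of values $T\to\infty$,*
$$\widehat E(\alpha_T)\to\widehat E(\omega),\qquad\widehat E(\beta_T)\to0.$$

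### 4.1 Proof of Theorem 4.1

Fix a normalised $H$ and a real number $t$. Let $Y$ be the set of $H$-tame states with $\widehat E<t$. We verify the hypothesis of Proposition 2.2.

Take $\omega\in Y$, with a decomposition (6), and let $T$ run through the sequence given by Proposition 4.2. Put $\tau=\operatorname{Tr}\alpha_T$, so that $\tau\to1$. Once $\tau>\frac12$, the operators
$$\rho=\tau^{-1}\alpha_T,\qquad\omega'=(2-\tau^{-1})\alpha_T+2\beta_T$$
are states, and $\omega=m(\rho,\omega')$. By Proposition 2.1(3),
$$E(\rho)=\tau^{-1}\widehat E(\alpha_T)\to\widehat E(\omega).$$
By convexity,
$$\widehat E(\omega')\le(2-\tau^{-1})\widehat E(\alpha_T)+2\widehat E(\beta_T)\to\widehat E(\omega).$$
Thus $E(\rho)<t$ and $\widehat E(\omega')<t$ for a suitable $T$. Also, $\omega'=\sum_kc_k\omega_k$ with $0\le c_k\le2$, so $\omega'$ is $H$-tame. Hence $\omega'\in Y$.

Proposition 2.2 now gives $E\le t$ on $Y$. As $H$ and $t$ were arbitrary, $E\le\widehat E$ on tame states. The reverse inequality always holds. Finally, if $\omega_n\to\omega$ with $\omega$ tame, then
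$$\liminf E(\omega_n)\ge\liminf\widehat E(\omega_n)\ge\widehat E(\omega)=E(\omega).\qquad∎$$

### 4.2 Proof of Proposition 4.2

Clearly $\omega=\alpha_T+\beta_T$, and $\operatorname{Tr}\beta_T\to0$ by dominated convergence.

Choose vectors $\psi_k\in A\otimes B\otimes C_k$ with $[\psi_k]=\omega_k$. Let $C=\bigoplus_kC_k$ and $\psi=\bigoplus_k\psi_k$. Let $X$ be the operator on $C$ that acts on $C_k$ as multiplication by $x_k$. Then
$$[\psi]=\omega,\qquad[q_T(X)\psi]=\alpha_T,\qquad[r_T(X)\psi]=\beta_T.$$
The operators $X$ and $H$ act on different tensor factors, so they have a joint probability distribution $\mu$ in $\psi$. Condition (6) says that
$$V:=\int(\sqrt x-\sqrt y)^2\,d\mu(x,y)<\infty.$$
Since $y\le2(\sqrt x-\sqrt y)^2+2x$, and $q_T(x)=0$ for $x\ge4T$,
$$\|H^{1/2}q_T(X)\psi\|^2=\int y\,q_T(x)^2\,d\mu\le2V+8T.$$
So $S((\alpha_T)_A)<\infty$, by (7).

To compare the cutoffs in $X$ and in $H$, we use the inequality
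$$\sqrt y\,|\theta_T(x)-\theta_T(y)|\le2\pi\,|\sqrt x-\sqrt y|.\tag{10}$$
If $y\le16T$, this holds because $\theta_T$ is Lipschitz with constant $\pi/(2\sqrt T)$ as a function of the square root of its argument. If $y>16T$, the left-hand side vanishes unless $x<4T$. In that case $\sqrt y\le2|\sqrt x-\sqrt y|$, while the difference of angles is at most $\pi/2$.

Let $f$ be either $q_T$ or $r_T$. Then $|f(x)-f(y)|\le|\theta_T(x)-\theta_T(y)|$, and both sides vanish when $x,y\le T$. Hence, by (10),
$$\begin{aligned}
\big\|H^{1/2}(f(X)-f(H))\psi\big\|^2&=\int y\,(f(x)-f(y))^2\,d\mu\\
&\le4\pi^2\int_{\max(x,y)>T}(\sqrt x-\sqrt y)^2\,d\mu.
\end{aligned}$$
The last integral tends to zero, because $V<\infty$. By (7), Proposition 3.2 applies to the vectors $f(X)\psi$ and $f(H)\psi$, in either order, with $\delta\to0$ as $T\to\infty$. The two limits in Proposition 3.3 therefore remain valid with $X$ in place of $H$. ∎

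### 4.3 Applications of Theorem 4.1

Our main source of tame states is the lemma below. Its proof uses the classical distribution that Nussbaum and Szkoła [NS09] associate with a pair of states.

**Lemma 4.3.** *Let $H$ be a local Hamiltonian, and let $\sigma=\sum_je^{-y_j}|f_j\rangle\langle f_j|$ be a state, where the $f_j$ are orthonormal and $Hf_j=y_jf_j$. If $D(\omega\|\sigma)<\infty$, then $\omega$ is $H$-tame. More precisely, (6) holds for a spectral decomposition $\omega_k=e^{-x_k}|e_k\rangle\langle e_k|$ of $\omega$.*

*Proof.* The support of $\omega$ is contained in that of $\sigma$. Thus $p_{kj}=e^{-x_k}|\langle e_k,f_j\rangle|^2$ is a probability distribution. Put $z_{kj}=y_j-x_k$. Lindblad's expression
$$D(\omega\|\sigma)=\operatorname{Tr}(\omega\log\omega-\omega\log\sigma+\sigma-\omega),$$
evaluated in eigenbases of $\omega$ and $\sigma$, is a sum of nonnegative terms. Omitting those from the kernel of $\omega$ gives
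$$\sum_{k,j}p_{kj}\big(z_{kj}+e^{-z_{kj}}-1\big)\le D(\omega\|\sigma).$$
Now $|z|\le z+e^{-z}$ for all real $z$, and $(\sqrt y-\sqrt x)^2\le|y-x|$. Therefore the sum in (6) is
$$\sum_{k,j}p_{kj}\big(\sqrt{y_j}-\sqrt{x_k}\big)^2\le D(\omega\|\sigma)+1.\qquad∎$$

**Corollary 4.4.** *We have $E(\omega)=\widehat E(\omega)$ in each of the following cases.*

1. *The mutual information $I(\omega)$ is finite.*
2. *The state $\omega$ commutes with the spectral projections of a local Hamiltonian.*
3. *The state $\omega$ is maximally correlated, that is, $\omega=\sum_{i,j}c_{ij}|ii\rangle\langle jj|$ for some orthonormal families in $A$ and $B$.*

*Proof.* In cases 1 and 3 we define local operators on the supports of the marginals. We extend them to the kernels by giving them eigenvalues $1,2,3,\dots$ there.

In case 1, apply Lemma 4.3 with $H_A=-\log\omega_A$, $H_B=-\log\omega_B$ and $\sigma=\omega_A\otimes\omega_B$.

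In case 2, let the $x_k$ be the eigenvalues of $H$, and let $\omega_k$ be the part of $\omega$ in the corresponding eigenspace. The sum in (6) is zero.

In case 3, we may assume that $\widehat E(\omega)<\infty$, since $\widehat E\le E$. Put $\sigma=\sum_ic_{ii}|ii\rangle\langle ii|$. Let $\omega^n$ and $\sigma^n$ be the compressions to indices at most $n$. The finite-dimensional bound $E\ge S(A)-S(AB)$ of [CW04] gives
$$\widehat E(\omega)\ge E(\omega^n)\ge S(\sigma^n)-S(\omega^n)=D(\omega^n\|\sigma^n).$$
So $D(\omega\|\sigma)<\infty$, by lower semicontinuity. Apply Lemma 4.3 with $H_A=-\log\omega_A$ and $H_B=0$.

In each case the result now follows from Theorem 4.1. ∎

Case 2 includes every state of finitely many bosonic modes that is invariant under a common phase rotation, whatever its photon-number distribution.

In case 1 a single splitting would suffice, because the remainder can be bounded by its mutual information. In cases 2 and 3 the mutual information may be infinite, and iteration is what disposes of the remainder.

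## 5 States with finite mutual information

**Theorem 5.1.** *On the set of states with finite mutual information, both $E$ and $\frac12I-E$ are lower semicontinuous.*

*Proof.* On this set $E=\widehat E$, by Corollary 4.4, which gives the first assertion. Write $\Delta=\frac12I-\widehat E$. Let $\omega_n\to\omega$, where all these states have finite mutual information.

By Lemma 4.3, we can apply Proposition 4.2 to a spectral decomposition $\omega=\sum_ke^{-x_k}|e_k\rangle\langle e_k|$. Fix $T$, and put
$$G=\sum_kq_T(x_k)|e_k\rangle\langle e_k|.$$
Then $0\le G\le1$, and $G$ has finite rank, because at most $e^{4T}$ of the $x_k$ are below $4T$. Define
$$\alpha^n=\sqrt{\omega_n}\,G^2\sqrt{\omega_n},\qquad\beta^n=\omega_n-\alpha^n\ge0.$$
By (4), both have finite mutual information. Convexity and Proposition 2.1(3) give $\widehat E(\omega_n)\le\widehat E(\alpha^n)+\frac12I(\beta^n)$. Combining this with (4),
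$$\Delta(\omega_n)\ge\Delta(\alpha^n)-\tfrac12h(\operatorname{Tr}\alpha^n,\operatorname{Tr}\beta^n).\tag{11}$$

Regard the Hilbert–Schmidt operators $u_n=\sqrt{\omega_n}\,G$ and $u=\sqrt\omega\,G$ as vectors in $A\otimes B\otimes C$, where $C$ is the conjugate of the range of $G$. Then $[u_n]=\alpha^n$ and $[u]=\alpha_T$. The Powers–Størmer inequality
$$\|\sqrt{\omega_n}-\sqrt\omega\|_2^2\le\|\omega_n-\omega\|_1$$
shows that $u_n\to u$. As $C$ is finite-dimensional, $S(\alpha^n)\to S(\alpha_T)<\infty$.

For an operator of finite rank we have $I=S(A)+S(B)-S(AB)$. Hence the marginal entropies of $\alpha^n$ are finite, as are those of $\alpha_T$, and
$$\Delta(\alpha^n)=\tfrac12\big(S_A(u_n)-\widehat E(u_n)\big)+\tfrac12\big(S_B(u_n)-\widehat E(u_n)\big)-\tfrac12S(\alpha^n).$$
Proposition 3.4 gives $\liminf\Delta(\alpha^n)\ge\Delta(\alpha_T)$. So, by (11),
$$\liminf_n\Delta(\omega_n)\ge\tfrac12I(\alpha_T)-\widehat E(\alpha_T)-\tfrac12h(\operatorname{Tr}\alpha_T,\operatorname{Tr}\beta_T).$$

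Finally, let $T\to\infty$ along the sequence of Proposition 4.2. Then $\widehat E(\alpha_T)\to\widehat E(\omega)$ and the last term tends to zero. Since $\alpha_T\to\omega$, we also have $\liminf I(\alpha_T)\ge I(\omega)$. Thus $\liminf\Delta(\omega_n)\ge\Delta(\omega)$. ∎

The continuity statement of the introduction follows immediately, in a quantitative form.

**Corollary 5.2.** *If $\omega_n\to\omega$ and $I(\omega)<\infty$, then*
$$E(\omega)\le\liminf E(\omega_n)\le\limsup E(\omega_n)\le E(\omega)+\tfrac12\big(\limsup I(\omega_n)-I(\omega)\big).$$
*In particular, $I(\omega_n)\to I(\omega)$ implies $E(\omega_n)\to E(\omega)$.*

The constant $\frac12$ cannot be reduced. On pure states $E=\frac12I=S_A$, and this function has discontinuities of finite size.

## 6 Discussion, questions and open problems

The closest earlier work is Shirokov's [Sh16]. It supplies the definition of $\widehat E$ and the finite-entropy case of coincidence, on which our iteration rests. The gap between countable convexity and lower semicontinuity of entanglement measures is taken up again in [Sh26].

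Ma, Shirokov and Zhang [MSZ26] closed this gap for the entanglement of formation. They replace a continuous ensemble of pure states by a countable one, using conditional barycentres. That construction acts on a classical variable. Here the conditioning system is quantum, and our decomposition is chosen without reference to it.

The scheme of removing a finite half and appealing to canonicity is that of [ES25]. Proposition 3.2 is in the spirit of the bounds on the entanglement of superpositions in [LPS06]. The pair $q_T,r_T$ is a quadratic partition of unity, as in the IMS localisation of Schrödinger operators. The infimum of the sums in (6) is the convex roof of the variance of $\sqrt H$, which in finite dimensions is a quarter of the quantum Fisher information [TP13, Yu13]. Tameness may therefore be read as a bound on the coherence between different energy scales.

The main remaining problem is coincidence for all states. A counterexample must have finite $\widehat E$ and infinite mutual information, and must violate (6) for every local Hamiltonian. We do not expect every state with finite $\widehat E$ to be tame, so a general proof will probably need a different splitting step.

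A second problem concerns the entanglement cost. Yamasaki, Kuroiwa, Hayden and Lami [YKHL24] identify it with the regularised entanglement of formation when one marginal entropy is finite. Does their formula hold for tame states with finite entanglement of formation? Our estimates concern a single copy of the state, and we have not made them uniform over tensor powers.

## References

- [AF04] R. Alicki and M. Fannes. Continuity of quantum conditional information. *J. Phys. A* 37, 2004.
- [CW04] M. Christandl and A. Winter. "Squashed entanglement": an additive entanglement measure. *J. Math. Phys.* 45, 2004.
- [CW05] M. Christandl and A. Winter. Uncertainty, monogamy, and locking of quantum correlations. *IEEE Trans. Inform. Theory* 51, 2005.
- [ES25] M. H. Escardó and A. Simpson. Euclidean interval objects in categories with finite products. arXiv preprint, April 2025.
- [LPS06] N. Linden, S. Popescu and J. A. Smolin. Entanglement of superpositions. *Phys. Rev. Lett.* 97, 2006.
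- [MSZ26] H. Ma, M. E. Shirokov and W. Zhang. On the coincidence of discrete and continuous definitions of Entanglement of Formation. arXiv:2610.18816.
- [NS09] M. Nussbaum and A. Szkoła. The Chernoff lower bound for symmetric quantum hypothesis testing. *Ann. Statist.* 37, 2009.
- [Sh16] M. E. Shirokov. Squashed entanglement in infinite dimensions. *J. Math. Phys.* 57, 2016. arXiv:1507.08964.
- [Sh26] M. E. Shirokov. The ε-smoothed Entanglement of Formation and its relation to the Moreau–Yosida approximation. arXiv:2610.35797.
- [TP13] G. Tóth and D. Petz. Extremal properties of the variance and the quantum Fisher information. *Phys. Rev. A* 87, 2013.
- [YKHL24] H. Yamasaki, K. Kuroiwa, P. Hayden and L. Lami. Entanglement cost for infinite-dimensional physical systems. arXiv:2401.09554.
- [Yu13] S. Yu. Quantum Fisher information as the convex roof of variance. arXiv:1302.5311.
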